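\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nks}{\ensuremath{S^3\times S^3}}
\newcommand{\lcc}{\tilde\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Almost complex spheres in $\nks$]{A direct proof that almost complex spheres in the nearly K\"ahler $\nks$ are totally geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolton, Dillen, Dioos and Vrancken proved that an almost complex surface in the nearly K\"ahler $\nks$ is totally geodesic if it is a topological sphere, or if its second fundamental form is parallel. We give short, self-contained proofs of both statements. The tangent spaces are identified with $\C^3$ in such a way that the second fundamental form becomes the normal part of an ordinary derivative. The first statement then follows from Liouville's theorem, and the second from one differentiation. Neither the curvature tensor nor the theory of constant mean curvature surfaces is needed. The classification of the surfaces in question is recovered as well.
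\end{abstract}

\maketitle

\section*{Introduction}

An almost Hermitian manifold is called nearly K\"ahler when the covariant derivative of its almost complex structure $J$ is skew-symmetric. The foundations of the subject are due to Gray \cite{gray70,gray76}. In dimension six, Butruille \cite{butruille} showed that there are four simply connected homogeneous examples which are not K\"ahler. Two of them are $S^6$ and $\nks$.

Surfaces with $J$-invariant tangent planes, called almost complex surfaces, have a rich theory in $S^6$ (see e.g.\ \cite{bryant,dvv,sekigawa}). Their study in $\nks$ was begun by Bolton, Dillen, Dioos and Vrancken \cite{bddv}. The purpose of this paper is to give simpler proofs of the two main results of that article.

\begin{theorem*}
Every almost complex immersion of a topological $2$-sphere into the nearly K\"ahler $\nks$ is totally geodesic.
\end{theorem*}

\begin{theorem*}
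Every almost complex surface in the nearly K\"ahler $\nks$ whose second fundamental form is parallel is totally geodesic.
\end{theorem*}

In \cite{bddv} the second fundamental form is reached indirectly, by comparing curvatures. The authors compute the curvature tensor of $\nks$ in terms of an almost product structure. To an almost complex sphere they associate a solution of Wente's $H$-surface equation \cite{wente} in $\R^3$. They show with a holomorphic differential that it is a constant mean curvature sphere, apply Hopf's theorem \cite{hopf}, and return to $\nks$ through the Gauss equation. For parallel surfaces they combine the equations of Gauss, Codazzi and Ricci with the Ricci identity. This leaves a possible surface of curvature $5/18$, which is excluded by the classification of surfaces in $\R^3$ with constant mean and Gaussian curvature. The only other account known to us is the summary \cite{bdv}. It takes the same route, and remarks that a direct computation of the second fundamental form does not appear to be easy.

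Our starting point is that, in a suitable trivialization, this computation takes three lines. After some generalities in Section~\ref{sec:prelim}, we identify in Section~\ref{sec:structure} all tangent spaces of $\nks$ with $\C^3$ and write the Levi-Civita connection in terms of the cross product. The differential of an almost complex immersion $\phi$ becomes a $\C^3$-valued form $A\,dz$, where $z=u+iv$. In Section~\ref{sec:surfaces} we find that
\[
   A_{\bar z}=c\,A\times\bar A,\qquad \lcc_{\phi_u}\phi_u=A_z,
\]
with $c$ a constant. On a sphere the first equation forces $A$ and $A_z$ to span an isotropic subspace of $\C^3$. They are therefore proportional, and the second equation gives the first theorem. The second theorem only requires the fact that $\lcc J$ is a multiple of the conjugated cross product. No curvature is computed in either proof, and no result of \cite{bddv} is used.

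Several ideas in these proofs are classical. Showing that successive derivatives of a map on $S^2$ are isotropic is Calabi's method for minimal spheres \cite{calabi}, which extends Hopf's. The first of our two holomorphic functions is the differential of \cite{bddv}, and the second is the square of a Hopf differential; see Remark~\ref{rem:hopf}. Identities of the type \eqref{eq:nablah} below are familiar from the theory in $S^6$ (cf.\ \cite{dvv,sekigawa}), and a Lagrangian counterpart of the second theorem is proved in \cite{zdhvw}.

Section~\ref{sec:examples} is not needed for the two theorems. There we integrate the equations above and recover the classification in \cite{bddv}: the surfaces that occur are a flat torus and a round sphere. For totally geodesic submanifolds of $\nks$ of arbitrary type, see \cite{lr}.

\section{Preliminaries}
\label{sec:prelim}

Let $(\tilde M,g,J)$ be a nearly K\"ahler manifold with Levi-Civita connection $\lcc$, and put $G(X,Y)=(\lcc_XJ)Y$, so that $G(X,X)=0$. Since $J$ is skew-adjoint and $J^2=-\mathrm{Id}$, the endomorphism $G(X,\cdot)$ is skew-adjoint and anticommutes with $J$.

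Let $M$ be an almost complex surface in $\tilde M$. Throughout, surfaces are smooth, connected and immersed. We write $\nabla$, $\nabla^\perp$ and $h$ for the induced connection, the normal connection and the second fundamental form. A tangent plane has a basis $X,JX$, and $G(X,JX)=-JG(X,X)=0$. Hence $G$ vanishes on pairs of tangent vectors, that is, $\lcc_XJY=J\lcc_XY$ for tangent fields $X,Y$. The tangent and normal parts of this equation are
\begin{equation}
\label{eq:hJ}
  \nabla_XJY=J\nabla_XY,\qquad h(X,JY)=Jh(X,Y).
\end{equation}
In particular, as $h$ is symmetric, it vanishes at a point as soon as $h(X,X)=0$ for one non-zero vector $X$ at that point.

If $X,Y$ are tangent and $\xi$ is normal, then $g(G(X,\xi),Y)=-g(\xi,G(X,Y))=0$. So $G(X,\xi)$ is normal and equals $\nabla^\perp_XJ\xi-J\nabla^\perp_X\xi$. Together with \eqref{eq:hJ}, this shows that the tensor
\[
(\nabla h)(X,Y,Z)=\nabla_X^\perp h(Y,Z)-h(\nabla_XY,Z)-h(Y,\nabla_XZ)
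\]
satisfies
\begin{equation}
\label{eq:nablah}
  (\nabla h)(X,Y,JZ)-J(\nabla h)(X,Y,Z)=G\bigl(X,h(Y,Z)\bigr).
\end{equation}
The second fundamental form is called parallel if $\nabla h=0$.

We extend the dot and cross products of $\R^3$ \emph{complex bilinearly} to $\C^3$ and write $|x|^2=x\cdot\bar x$. The identity $x\times(y\times w)=(x\cdot w)y-(x\cdot y)w$ remains valid, and $x\times y=0$ exactly when $x$ and $y$ are linearly dependent over $\C$. A complex subspace $V\subset\C^3$ is called isotropic if the dot product vanishes identically on it. Such a subspace lies in its own orthogonal complement for the dot product, which has dimension $3-\dim V$. Hence $\dim V\leq 1$.

\section{The nearly K\"ahler structure on $\nks$}
\label{sec:structure}

Regard $S^3$ as the group of unit quaternions. Its Lie algebra is the space $\R^3$ of imaginary quaternions, in which $\alpha\beta=-\alpha\cdot\beta+\alpha\times\beta$ and $[\alpha,\beta]=2\alpha\times\beta$. The letter $i$ will always denote the complex unit and never a quaternion.

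A tangent vector of $\nks$ at $(p,q)$ has the form $Z=(p\alpha,q\beta)$ with $\alpha,\beta\in\R^3$. The nearly K\"ahler structure, normalized as in \cite{bddv}, is defined by
\[
  JZ=\frac{1}{\sqrt3}\bigl(p(2\beta-\alpha),\,q(\beta-2\alpha)\bigr),\qquad
  g(Z,Z)=\frac43\bigl(|\alpha|^2-\alpha\cdot\beta+|\beta|^2\bigr).
\]
Both tensors are invariant under left translations and under conjugation of the two factors by the same unit quaternion.

Put $\zeta=e^{i\pi/3}$. We identify $\C^3$ with the tangent space at $(p,q)$ by
\begin{equation}
\label{eq:ident}
   x\longmapsto\bigl(p\,(x+\bar x),\ q\,(\zeta x+\bar\zeta\bar x)\bigr).
\end{equation}
For $x=a+ib$ with $a,b\in\R^3$, this reads $\alpha=2a$ and $\beta=a-\sqrt3\,b$. So \eqref{eq:ident} is a real linear isomorphism, and substitution in the definitions gives
\[
   Jx=ix,\qquad g(x,y)=4\re(x\cdot\bar y).
\]
From now on vector fields are $\C^3$-valued functions. The constant functions are the left-invariant fields.

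\begin{lemma}
\label{lem:connection}
Let $c=1-i/\sqrt3$. The Levi-Civita connection of $g$ is given by $\lcc_XY=dY(X)+\Gamma(X,Y)$, where
\[
   \Gamma(x,y)=(\bar c\,x+c\,\bar x)\times y+\frac{i}{\sqrt3}\,\bar x\times\bar y .
\]
\end{lemma}

\begin{proof}
The number $\Gamma(x,y)\cdot\bar y=(\bar cx+c\bar x)\cdot(y\times\bar y)$ is the product of a real vector and a purely imaginary one. Hence $g(\Gamma(x,y),y)=0$, and the formula defines a metric connection.

To see that it is torsion free, take constant fields $x,y$. Put $s=x\times y$ and $t=x\times\bar y+\bar x\times y$, and note that $t$ is real. Then
\[
  w:=\Gamma(x,y)-\Gamma(y,x)=2\bar c\,s+c\,t+\frac{2i}{\sqrt3}\,\bar s .
\]
The constants satisfy $\re c=\re(\zeta c)=1$, $\bar c-i/\sqrt3=1$ and $\zeta\bar c-i\bar\zeta/\sqrt3=\zeta^2$. Therefore
\begin{align*}
  w+\bar w&=2(s+t+\bar s)=2(x+\bar x)\times(y+\bar y),\\
  \zeta w+\bar\zeta\bar w&=2(\zeta^2s+t+\bar\zeta^2\bar s)
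      =2(\zeta x+\bar\zeta\bar x)\times(\zeta y+\bar\zeta\bar y).
\end{align*}
By \eqref{eq:ident}, these are the two components of the equation $w=[x,y]$.
\end{proof}

It follows that
\begin{equation}
\label{eq:G}
   G(x,y)=\Gamma(x,iy)-i\,\Gamma(x,y)=\frac{2}{\sqrt3}\,\bar x\times\bar y ,
\end{equation}
which confirms that the structure is nearly K\"ahler.

\section{Almost complex surfaces in $\nks$}
\label{sec:surfaces}

Let $\phi\colon M\to\nks$ be an almost complex immersion. The isothermal coordinates $z=u+iv$ for which $\phi_v=J\phi_u$ make $M$ a Riemann surface. Let $A$ be the nowhere vanishing $\C^3$-valued function that represents $\phi_u$ under \eqref{eq:ident}. Then $\phi_v=iA$, so that $d\phi=A\,dz$ and the tangent plane is the complex line $\C A$. As usual, $\partial_z=\frac12(\partial_u-i\partial_v)$ and $\partial_{\bar z}=\frac12(\partial_u+i\partial_v)$.

\begin{lemma}
\label{lem:A}
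The function $A$ satisfies
\begin{align}
  A_{\bar z}&=c\,A\times\bar A, \label{eq:first}\\
  A_{z\bar z}&=c\,A_z\times\bar A+|c|^2\bigl((A\cdot A)\bar A-|A|^2A\bigr). \label{eq:second}
\end{align}
Moreover $\lcc_{\phi_u}\phi_u=A_z$, and $h$ vanishes exactly at the points where $A_z\in\C A$.
\end{lemma}

\begin{proof}
Since $A\times A=0$, Lemma~\ref{lem:connection} gives
\begin{align*}
  \lcc_{\phi_u}\phi_u&=A_u-c\,A\times\bar A,\\
  \lcc_{\phi_u}\phi_v&=iA_u-ic\,A\times\bar A,\\
  \lcc_{\phi_v}\phi_u&=A_v+ic\,A\times\bar A .
\end{align*}
The last two lines are equal because $\lcc$ is torsion free, and this is \eqref{eq:first}. The first line then becomes $A_u-A_{\bar z}=A_z$. So $h(\phi_u,\phi_u)$ is the normal part of $A_z$, and the statement on $h$ follows from \eqref{eq:hJ}. Finally, \eqref{eq:second} is the $z$-derivative of \eqref{eq:first}, in which we substitute the conjugate equation $(\bar A)_z=\bar c\,\bar A\times A$.
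\end{proof}

We can now prove the two theorems of the introduction.

\begin{theorem}
\label{thm:sphere}
Every almost complex immersion of a topological $2$-sphere into the nearly K\"ahler $\nks$ is totally geodesic.
\end{theorem}

\begin{proof}
By the uniformization theorem, a Riemann surface homeomorphic to $S^2$ is biholomorphic to $\C\cup\{\infty\}$. So we may take $A$ to be defined on all of $\C$. In the coordinate $w=1/z$ we have $d\phi=B\,dw$ with $B$ smooth at $w=0$. Hence $A=-w^2B$ and $A_z=2w^3B+w^4B_w$ both tend to zero as $z\to\infty$.

By \eqref{eq:first} we have $(A\cdot A)_{\bar z}=0$. Thus $A\cdot A$ is an entire function which tends to zero at infinity, and Liouville's theorem gives $A\cdot A=0$. Differentiating, we get $A\cdot A_z=0$. Now \eqref{eq:second} yields
\[
   (A_z\cdot A_z)_{\bar z}=-2|c|^2|A|^2\,A\cdot A_z=0,
\]
and Liouville's theorem gives $A_z\cdot A_z=0$ as well.

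So $A$ and $A_z$ span an isotropic subspace of $\C^3$, which means that $A_z\in\C A$. By Lemma~\ref{lem:A}, $h$ vanishes on $\C$, and by continuity it vanishes at $\infty$.
\end{proof}

\begin{theorem}
\label{thm:parallel}
Every almost complex surface in the nearly K\"ahler $\nks$ whose second fundamental form is parallel is totally geodesic.
\end{theorem}

\begin{proof}
Let $X$ be a non-zero tangent vector. As $\nabla h=0$, equations \eqref{eq:nablah} and \eqref{eq:G} give $X\times h(X,X)=0$. The normal vector $h(X,X)$ therefore lies in the tangent plane $\C X$, so it is zero.
\end{proof}

\begin{remark}
Theorem~\ref{thm:parallel} holds in every connected six-dimensional nearly K\"ahler manifold which is not K\"ahler. Indeed, Gray \cite{gray76} proved that such a manifold has constant type: there is a constant $\kappa>0$ with $\|G(X,\xi)\|=\kappa\|X\|\,\|\xi\|$ whenever $\xi$ is orthogonal to $X$ and $JX$. So \eqref{eq:nablah} again shows that $\nabla h=0$ implies $h=0$.
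\end{remark}

\begin{remark}
\label{rem:hopf}
Let us relate the proof of Theorem~\ref{thm:sphere} to \cite{bddv}. Equation \eqref{eq:first} is a complex form of the two integrability conditions found there, and $(A\cdot A)\,dz^2$ is a constant multiple of the holomorphic differential of that paper. Since $\zeta^2c=2i/\sqrt3$, the vector $\zeta^2A_{\bar z}$ is real. Hence locally $\zeta^2A=\varepsilon_z$ for a map $\varepsilon$ into $\R^3$, and \eqref{eq:first} turns into the $H$-surface equation
\[
  \varepsilon_{uu}+\varepsilon_{vv}=-\frac{4}{\sqrt3}\,\varepsilon_u\times\varepsilon_v .
\]
When $A\cdot A=0$, the form $(A_z\cdot A_z)\,dz^4$ is a constant multiple of the square of the Hopf differential of $\varepsilon$. Thus the second use of Liouville's theorem replaces the appeal to Hopf's theorem. The formula $\lcc_{\phi_u}\phi_u=A_z$ replaces the construction of $\varepsilon$, the comparison of the two induced metrics, the curvature tensor and the Gauss equation.
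\end{remark}

\section{Examples}
\label{sec:examples}

We describe the two examples of \cite{bddv} in terms of \eqref{eq:ident}, and then show that there are no others. Let $S^2$ denote the unit sphere in the imaginary quaternions.

\begin{example}
For $n\in S^2$, consider the subgroup
\[
   T_n=\{(e^{sn},e^{tn}) : s,t\in\R\}.
\]
Its tangent plane at every point is $\C n$. So it is almost complex, and it is totally geodesic by Lemma~\ref{lem:A}. It is flat, because the metric has constant coefficients in $s$ and $t$. Any two of these tori are congruent by a conjugation.
\end{example}

\begin{example}
Consider the embedding
\[
   f=(p,q)\colon S^2\to\nks,\qquad f(n)=\tfrac12\bigl(1-\sqrt3\,n,\ 1+\sqrt3\,n\bigr).
\]
Here $q=p^{-1}$. For a vector $\tau\in\R^3$ orthogonal to $n$ we get
\[
  p^{-1}dp(\tau)=-\tfrac{\sqrt3}{4}\bigl(\tau+\sqrt3\,n\times\tau\bigr),\qquad
  q^{-1}dq(\tau)=\tfrac{\sqrt3}{4}\bigl(\tau-\sqrt3\,n\times\tau\bigr).
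\]
Under \eqref{eq:ident} this says that
\begin{equation}
\label{eq:df}
   df(\tau)=-\tfrac{\sqrt3}{4}\,\zeta\,(\tau-i\,n\times\tau).
\end{equation}
Hence $df(n\times\tau)=i\,df(\tau)$ and $g(df(\tau),df(\tau))=\frac32|\tau|^2$. So $f$ is an almost complex sphere of constant curvature $2/3$. It is totally geodesic by Theorem~\ref{thm:sphere}.
\end{example}

\begin{theorem}
Let $\phi\colon M\to\nks$ be an almost complex immersion. Suppose that $M$ is a topological sphere or that the second fundamental form is parallel. Then, after a left translation, one of the following holds:
\begin{enumerate}
\item $\phi$ takes its values in a torus $T_n$;
\item $\phi=f\circ N$ for a local diffeomorphism $N\colon M\to S^2$.
\end{enumerate}
If $M$ is a sphere, then the second case occurs and $N$ is a diffeomorphism.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:sphere} and~\ref{thm:parallel} the immersion is totally geodesic, so in each chart $A_z=\lambda A$ for a smooth function $\lambda$. By \eqref{eq:first},
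\[
  A_{z\bar z}=\lambda_{\bar z}A+c\,A_z\times\bar A .
\]
Comparison with \eqref{eq:second} shows that $(A\cdot A)\bar A\in\C A$. So at each point either $\bar A\in\C A$ or $A\cdot A=0$. These conditions are closed and independent of the chart, and they exclude each other because $A\cdot\bar A>0$. As $M$ is connected, one of them holds everywhere.

\textbf{Case 1: $\bar A\in\C A$.} Here $A_{\bar z}=0$ by \eqref{eq:first}, and $A_z\in\C A$. So the line $\C A$ is constant. Being invariant under complex conjugation, it equals $\C n$ for some $n\in S^2$. Thus $\phi$ is tangent to the foliation by left cosets of $T_n$, and its image lies in one coset.

\textbf{Case 2: $A\cdot A=0$.} We can write $A=\rho(e_1-ie_2)$ with $\rho>0$ and $e_1,e_2\in\R^3$ orthonormal. The unit vector $N=e_1\times e_2$ satisfies
\[
   A\times\bar A=i|A|^2N,\qquad N\times A=iA,\qquad N\cdot A=N\cdot\bar A=0 .
\]
By the first equation it does not depend on the chart, so it defines a smooth map $N\colon M\to S^2$. Differentiation gives
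\[
  N_z\cdot N=0,\qquad N_z\cdot A=-N\cdot A_z=0,\qquad
  N_z\cdot\bar A=-\bar c\,N\cdot(\bar A\times A)=i\bar c\,|A|^2 .
\]
As $N,A,\bar A$ form a basis of $\C^3$, it follows that $N_z=i\bar c\,A$. Hence for any tangent vector $X$ we have $dN(X)=y+\bar y$, where $y=i\bar c\,d\phi(X)\in\C A$. Using $N\times y=iy$, $N\times\bar y=-i\bar y$ and $\zeta\bar c=2i/\sqrt3$, we obtain from \eqref{eq:df} that
\[
   d(f\circ N)(X)=-\tfrac{\sqrt3}{2}\,\zeta\,y=d\phi(X)
\]
as elements of $\C^3$. So $\phi$ and $f\circ N$ pull back the left Maurer--Cartan form of $\nks$ to the same form, and the product $\phi\,(f\circ N)^{-1}$ is constant. The last equation also shows that $dN$ is injective, so $N$ is a local diffeomorphism.

If $M$ is a sphere, then $A\cdot A=0$ by the proof of Theorem~\ref{thm:sphere}, so we are in Case~2. By compactness $N$ is a covering of $S^2$, and hence a diffeomorphism.
\end{proof}

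\end{document}
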